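\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ts}{t^{\star}}

\title{Information and Surplus in Decentralised Markets: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller approaches privately informed buyers until one of them buys his asset. \citet{akkar} determines how surplus in this market responds to (i) more buyers and (ii) better signals. I give short, self-contained proofs of all three of his theorems. An experiment is represented by a staircase, and the extreme equilibria are the first and last points at which the staircase meets a continuous curve. One derivative shows that surplus rises up to every such point. His general theorem on positive and negative overrides then follows in a few lines. The same representation gives the theorems on binary signals and on large markets.
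\end{abstract}

\section{Introduction}

This paper gives a simpler explanation of when information raises surplus in the market of \citet{akkar}. A seller offers an asset of unknown quality to $n$ buyers, one at a time, at a fixed price. A buyer sees a private signal but not her place in the queue, so she must allow for the rejections that may have preceded her turn. There are two questions:
\begin{enumerate}
\item What happens to surplus as buyers are added?
\item What happens to surplus as each buyer's signal is refined?
\end{enumerate}

Theorem \ref{thm:more} answers the first. Surplus eventually rises to its full-information level if some signal proves that quality is High. Otherwise it eventually falls to its no-information level. Theorems \ref{thm:binary} and \ref{thm:finite} answer the second, for binary and for arbitrary finite signals. Splitting a signal that buyers accept raises surplus. Splitting one that they reject lowers it, unless the better of the two new signals would justify trade even after $n-1$ rejections. The theorems are Akkar's, and keep his numbering.

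The argument runs as follows. Arrange the signals from worst to best as the steps of a staircase. An equilibrium strategy is then a cutoff point on the horizontal axis, at which the staircase meets a buyer's break-even curve. Surplus increases with the cutoff wherever the staircase lies below a second curve, the break-even curve of a buyer who knows she is last. The second curve is decreasing and lies above the first, so surplus increases all the way up to any equilibrium.

Splitting a signal alters one step and leaves everything else in place. If that step is to the right of the first (or last) meeting point, the meeting point can only move right, and surplus rises. If it is to the left, the meeting point can only move left. Surplus then falls, provided the new staircase is still below the second curve just before the old cutoff.

\subsection*{Contribution}

The contribution is the proof. The original argument uses Kakutani's theorem, six lemmas, and several auxiliary experiments whose marginal effects are computed by limiting arguments. Here, two explicit formulas for the extreme equilibria and one derivative do that work, and no outside result beyond elementary calculus is used. I know of no other proof of these theorems.

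The shorter argument also adds three things. First, Proposition \ref{prop:compare} extends Theorem \ref{thm:finite} to any change of experiment confined to one side of the cutoff. Second, the original proof of Theorem \ref{thm:more} signs exponentially small differences in surplus using approximate equalities whose errors are not estimated. I show that the relevant cutoff is eventually constant, which makes the comparison exact. Third, the last clause of Theorem \ref{thm:binary} needs at least two buyers and good news that is not fully revealing. The original statement leaves out these conditions, and Section \ref{sec:supp} shows that the clause is false without them.

\subsection*{Literature Review}

The closest work is \citet{akkar}, and the economic ideas below are his. He shows that surplus is single-peaked in selectivity, and that an equilibrium outperforms every less selective monotone strategy. He does so by comparing a buyer's belief with that of the last buyer in the queue. He also observes that the old equilibrium outcome can be replicated after a local spread, and reduces the binary case to the surplus from accepting only good news. I reprove all that I use. His model is close to those of \citet{zhu} and \citet{lw}, and the condition in Theorem \ref{thm:more} is the one found for auctions by \citet{wilson} and \citet{milgrom}.

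The tools are familiar too. Ordering signals by likelihood ratio and randomising at the boundary goes back to \citet{np}; the staircase is a parametrisation of their family of tests. Writing extreme equilibria as the extreme solutions of an inequality is the method of \citet{mr}. The single peak of surplus reflects the fact that the highest of $n$ signals inherits the monotone likelihood ratio property. \citet{dos21,dos26} study the information in such order statistics.

Section \ref{sec:model} describes the model and Section \ref{sec:eq} develops the staircase. Sections \ref{sec:more} and \ref{sec:better} state the theorems. Section \ref{sec:supp} contains the boundary examples, and Section \ref{sec:proofs} proves the theorems.

\section{Model}\label{sec:model}

An asset has quality $\theta\in\{H,L\}$, with prior probability $\rho$ of $H$. It is worth $1$ to a buyer if $\theta=H$ and $0$ otherwise. The seller values it at $c\in[0,1]$. He offers it at that price to $n\ge1$ buyers in uniformly random order, stopping at the first acceptance. Buyers do not observe the order. Write
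\[
a:=\rho(1-c),\qquad b:=(1-\rho)c,\qquad G(r):=1+r+\dots+r^{n-1}.
\]

Given $\theta$, buyers draw independent signals from a finite experiment $\E$ with probabilities $p_\theta$. Each signal is labelled by $s=p_H(s)/(p_H(s)+p_L(s))$. Null signals are dropped and signals with equal labels are merged, which affects neither incentives nor attainable outcomes. The labels are $s_1<\dots<s_m$.

A strategy $\sigma$ assigns an acceptance probability to each signal. If all buyers use it, each visit ends in rejection with probability
\[
x:=1-\sum_s p_H(s)\sigma(s)\ \text{ if }\theta=H,\qquad
y:=1-\sum_s p_L(s)\sigma(s)\ \text{ if }\theta=L.
\]
A given buyer is therefore reached with probability $G(x)/n$ or $G(y)/n$. By Bayes' rule, her expected gain from accepting upon $s$ has the sign of
\begin{equation}\label{eq:gain}
a\,G(x)\,s-b\,G(y)\,(1-s).
\end{equation}
The strategy $\sigma$ is an \emph{equilibrium} if it accepts when \eqref{eq:gain} is positive and rejects when it is negative. One strategy is \emph{more selective} than another if it accepts every signal with weakly lower probability. \emph{Total surplus} is
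\[
\Pi:=a(1-x^n)-b(1-y^n).
\]
Its full-information benchmark is $\Pi^f:=a$, and its no-information benchmark is $\Pi^\emptyset:=\max\{0,a-b\}$.

If $ab=0$, then \eqref{eq:gain} shows that every equilibrium yields $a=\Pi^f=\Pi^\emptyset$, and all three theorems are trivial. So assume $a,b>0$. The words ``increasing'' and ``decreasing'' are meant weakly throughout.

\section{Cutoffs, Equilibria, and Total Surplus}\label{sec:eq}

This section locates the extreme equilibria, determines the shape of surplus, and combines the two to compare experiments.

\subsection{Cutoffs and Equilibria}

Partition $(0,2]$ into consecutive \emph{steps} $(t_{i-1},t_i]$ of lengths $p_H(s_i)+p_L(s_i)$, with $t_0=0$ and $t_m=2$. The \emph{staircase} $q$ equals $s_i$ on the $i$th step. Write $q(t-)$ and $q(t+)$ for its one-sided limits, with $q(0-):=0$ and $q(2+):=1$. Let $\tau:=t_{m-1}$ be the point where the top step begins.

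The \emph{cutoff} $t\in[0,2]$ is the strategy that accepts each signal with probability equal to the fraction of its step lying to the right of $t$. Higher cutoffs are more selective. The rejection probabilities are
\begin{equation}\label{eq:xy}
x(t)=\int_0^t q=1-\int_t^2 q,\qquad y(t)=\int_0^t(1-q)=t-x(t).
\end{equation}
The average $x(t)/t$ of $q$ over $(0,t]$ is increasing and equals $1/2$ at $t=2$. Hence $x/y$ is increasing and at most $1$ on $(0,2]$. If $m\ge2$, then $x<y$ on $(0,2)$.

Define two break-even signals, the second for $t>0$:
\[
\kappa(t):=\frac{bG(y)}{aG(x)+bG(y)},\qquad
\mu(t):=\frac{by^{n-1}}{ax^{n-1}+by^{n-1}}.
\]
Expression \eqref{eq:gain} has the sign of $s-\kappa(t)$, and $\mu(t)$ is the corresponding threshold for a buyer who knows that all the others have rejected. The function $\kappa$ is continuous with values in $(0,1)$, and $\mu$ is decreasing. Summing $y^k\ge x^k\ge(x/y)^{n-1}y^k$ over $0\le k\le n-1$ gives $1\ge G(x)/G(y)\ge(x/y)^{n-1}$, that is,
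\begin{equation}\label{eq:order}
\kappa(0)\le\kappa(t)\le\mu(t).
\end{equation}

\begin{prop}\label{prop:eq}
The equilibria are the cutoffs $t$ with $q(t-)\le\kappa(t)\le q(t+)$. The most and least selective equilibria exist, and are respectively
\[
\hat t=\max\{t:q(t-)\le\kappa(t)\},\qquad
\check t=\min\{t:\kappa(t)\le q(t+)\}.
\]
\end{prop}

\begin{proof}
By \eqref{eq:gain}, an equilibrium rejects below a threshold signal and accepts above it, so it is a cutoff. The two inequalities say that the best signal ever rejected and the worst signal ever accepted are treated optimally.

The first set contains $0$. It is closed because $t\mapsto q(t-)$ is lower semicontinuous and $\kappa$ is continuous. So $\hat t$ exists. Every $t>\hat t$ has $q(t-)>\kappa(t)$, and letting $t\downarrow\hat t$ gives $q(\hat t+)\ge\kappa(\hat t)$; if $\hat t=2$, this holds by convention. Thus $\hat t$ is an equilibrium, and no larger cutoff is. The argument for $\check t$ is the mirror image.
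\end{proof}

\subsection{Total Surplus}

Write $\Pi(t)$ for total surplus under the cutoff $t$.

\begin{prop}\label{prop:surplus}\leavevmode
\begin{enumerate}
\item $\Pi$ is quasiconcave. It is increasing on $[0,t]$ whenever $t>0$ and $q(t-)\le\mu(t)$.
\item If $t$ is an equilibrium, then $\Pi$ is increasing on $[0,t]$ and $\Pi(t)\ge\Pi^\emptyset$. If also $t>\tau$, then $\Pi(t)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
$\Pi$ is continuous, and inside each step \eqref{eq:xy} gives
\[
\frac{d\Pi}{dt}=n\left[by^{n-1}(1-q)-ax^{n-1}q\right]=n\left(ax^{n-1}+by^{n-1}\right)(\mu-q).
\]
Since $\mu-q$ is decreasing, part 1 follows.

An equilibrium $t>0$ satisfies $q(t-)\le\kappa(t)\le\mu(t)$. So $\Pi$ is increasing on $[0,t]$, and $\Pi(t)\ge\Pi(0)=a-b$. Next, $1-r^n=G(r)(1-r)$ gives
\[
\Pi(t)=\bigl(aG(x)+bG(y)\bigr)\int_t^2\bigl(q(u)-\kappa(t)\bigr)\,du .
\]
In equilibrium the integrand is nonnegative, so $\Pi(t)\ge0$. If $\tau<t<2$, then $\kappa(t)=s_m$ and the integrand vanishes. Finally, $\Pi(2)=0$.
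\end{proof}

In particular, an uninformative experiment ($m=1$) yields exactly $\Pi^\emptyset$ in equilibrium, since then $x=y$ and $\Pi=(a-b)(1-x^n)\le\Pi^\emptyset$.

\subsection{Comparing Experiments}

Fix one of the two selections, most or least selective, and call it \emph{equilibrium$^\star$}. Let $\E$ and $\E'$ be any two experiments, with equilibrium$^\star$ cutoffs $\ts$ and $t'$. Primes mark the objects belonging to $\E'$.

\begin{prop}\label{prop:compare}\leavevmode
\begin{enumerate}
\item If $q'=q$ on $(0,\ts)$, then $\Pi'(t')\ge\Pi(\ts)$.
\item If $q'=q$ on $(\ts,2)$, $\ts>0$, and $q'(\ts-)\le\mu(\ts)$, then $\Pi'(t')\le\Pi(\ts)$.
\end{enumerate}
\end{prop}

\begin{proof}
1. By \eqref{eq:xy}, the functions $x,y,\kappa,\Pi$ are unchanged on $[0,\ts]$. So the inequality $q(\hat t-)\le\kappa(\hat t)$ survives if $\ts=\hat t$, and the inequalities $\kappa(t)>q(t+)$ for $t<\check t$ survive if $\ts=\check t$. Either way, Proposition \ref{prop:eq} gives $t'\ge\ts$. Part 2 of Proposition \ref{prop:surplus} then gives $\Pi'(t')\ge\Pi'(\ts)=\Pi(\ts)$.

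2. By \eqref{eq:xy}, the functions $x,y,\kappa,\mu,\Pi$ are unchanged on $[\ts,2]$. So the inequalities $q(t-)>\kappa(t)$ for $t>\hat t$ survive if $\ts=\hat t$, and the inequality $\kappa(\check t)\le q(\check t+)$ survives if $\ts=\check t$. Either way, $t'\le\ts$. Part 1 of Proposition \ref{prop:surplus} then gives $\Pi'(t')\le\Pi'(\ts)=\Pi(\ts)$.
\end{proof}

\section{Surplus with More Buyers}\label{sec:more}

Hold the experiment fixed, and let $W_n$ be total surplus in the most selective equilibrium with $n$ buyers.

\begin{thm}\label{thm:more}
If $s_m=1$, then $W_n$ is eventually increasing and converges to $\Pi^f$. If $s_m<1$, then $W_n$ is eventually decreasing and converges to $\Pi^\emptyset$.
\end{thm}

The number of buyers does not affect the staircase or the functions $x$ and $y$. It moves the equilibrium only through $\kappa$. The proof shows that, for large $n$, either surplus is exactly zero or the cutoff is a fixed endpoint of a step. In the latter case $W_n$ is a constant plus at most two geometric sequences, and its behaviour can be read off directly.

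\section{Surplus with Better-Informed Buyers}\label{sec:better}

Now hold $n$ fixed and vary the experiment. Both results apply to the most and to the least selective equilibrium.

\subsection{Binary Experiments}

A binary experiment is determined by its labels $s_L\in[0,1/2]$ and $s_H\in[1/2,1]$. Raising $s_H$ strengthens good news, and lowering $s_L$ strengthens bad news.

\begin{thm}\label{thm:binary}
For binary experiments, equilibrium$^\star$ total surplus is increasing in $s_H$ and quasiconcave in $s_L$. If $n\ge2$ and $s_H<1$, it eventually decreases as bad news strengthens: it is increasing in $s_L$ on some interval $[0,\bar s]$ with $\bar s>0$.
\end{thm}

The claim about good news is an instance of Proposition \ref{prop:compare}. For bad news, changing $s_L$ slides the start of the top step without changing its height. Surplus from accepting only good news therefore moves along a single quasiconcave curve.

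\subsection{Finite Experiments}

The general result needs two definitions, both taken from \citet{akkar}.

\begin{defn}
$\E'$ is a \emph{local spread} of $\E$ at $s_j$ if it replaces $s_j$ by two signals $s^-<s_j<s^+$ that share its probability in each state, leaves the other signals unchanged, and no other signal lies strictly between $s^-$ and $s^+$.\footnote{Akkar writes $s_{j-1}$ and $s_{j+1}$ for $s^-$ and $s^+$. I also allow them to coincide with existing signals.} The spread is a \emph{negative override} if equilibrium$^\star$ under $\E$ always accepts $s_j$. It is a \emph{positive override} if that equilibrium always rejects $s_j$.
\end{defn}

\begin{defn}
Under a cutoff $t>0$, \emph{adverse selection is irrelevant} for the signal $s$ if $s\ge\mu(t)$. In odds form, this reads
\[
\frac{\rho}{1-\rho}\left(\frac{x}{y}\right)^{n-1}\frac{s}{1-s}\ge\frac{c}{1-c}.
\]
\end{defn}

\begin{thm}\label{thm:finite}
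Let $\E'$ be a local spread of $\E$ at $s_j$.
\begin{enumerate}
\item If it is a negative override, equilibrium$^\star$ total surplus is weakly higher under $\E'$.
\item If it is a positive override, equilibrium$^\star$ total surplus is weakly lower under $\E'$, unless adverse selection is irrelevant for $s^+$ under the equilibrium$^\star$ strategy of $\E$.
\end{enumerate}
\end{thm}

A negative override changes the staircase only to the right of the cutoff, and a positive override only to the left. These are the two cases of Proposition \ref{prop:compare}. That proposition does not require the change to involve a single signal, or even to be an improvement in information.

\section{Supplemental Appendix}\label{sec:supp}

The two conditions in the last clause of Theorem \ref{thm:binary} cannot be dropped. Take $\rho=c=1/2$ and $s_L<1/2$. Then $s_L<\kappa(0)$, so \eqref{eq:surplusbinary} below shows that equilibrium$^\star$ surplus is $(y(\tau)^n-x(\tau)^n)/4$. This equals
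\[
\frac{3(1-2s_L)}{4(4-5s_L)}\ \text{ if } n=1 \text{ and } s_H=\frac45,
\qquad\quad
\frac14\left[1-\Bigl(\frac{s_L}{1-s_L}\Bigr)^{n}\right]\ \text{ if } s_H=1.
\]
Both expressions rise strictly as $s_L$ falls to $0$.

\section{Proof Appendix}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:more}]
If $m=1$, then $s_m=1/2$ and $W_n=\Pi^\emptyset$ for every $n$. So let $m\ge2$. Subscripts indicate dependence on $n$.

\medskip\noindent\textbf{Case 1:} $s_m=1$.
Here $x(\tau)<y(\tau)=1$, so $\kappa_n(\tau)\to1>q(\tau-)$. Every $t>\tau$ has $q(t-)=1>\kappa_n(t)$. Thus $\hat t_n=\tau$ for large $n$, and $W_n=a(1-x(\tau)^n)$ increases to $a=\Pi^f$.

\medskip\noindent\textbf{Case 2:} $s_m<1$ and $a<b$.
Here $y(\tau)<1$. For large $n$, every cutoff $t\le\tau$ therefore yields at most $a-b(1-y(\tau)^n)<0$. By Proposition \ref{prop:surplus}, it follows that $\hat t_n>\tau$ and $W_n=0=\Pi^\emptyset$.

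\medskip\noindent\textbf{Case 3:} $s_m<1$ and $a\ge b$.
On $(0,2)$ we have $x<y<1$. The identity
\[
\frac{G(y)}{G(x)}=\frac{1-y^n}{1-x^n}\cdot\frac{1-x}{1-y}
\]
shows that on this interval
\[
\kappa_n<\lambda\quad\text{and}\quad\kappa_n\to\lambda,
\qquad\text{where }\ \lambda:=\frac{b(1-x)}{a(1-y)+b(1-x)}.
\]
Since $(1-x)/(2-t)$ is the average of $q$ over $(t,2]$, the ratio $(1-x)/(1-y)$ is increasing, and so is $\lambda$. On $(\tau,2)$ we have $\lambda=bs_m/(a(1-s_m)+bs_m)\le s_m$.

Let $k$ be the largest $i\in\{1,\dots,m-1\}$ with $s_i<\lambda(t_i)$, and let $k=0$ if there is none. Then $q(t-)\ge\lambda(t)>\kappa_n(t)$ for all $t\in(t_k,2)$. Also $q(2-)=s_m>1/2\ge\kappa_n(2)$. On the other hand, $q(t_k-)\le\kappa_n(t_k)$ for large $n$. By Proposition \ref{prop:eq}, $\hat t_n=t_k$ for large $n$.

With $x$ and $y$ evaluated at $t_k$, we thus have, for large $n$,
\[
W_n=a-b+by^n-ax^n,\qquad W_n-W_{n+1}=by^n(1-y)-ax^n(1-x).
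\]
Either $x=y=0$ or $x<y<1$. In both cases $W_n\to a-b=\Pi^\emptyset$, and $W_n-W_{n+1}$ is eventually nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:binary}]
If $s_L=1/2$ or $s_H=1/2$, the experiment is uninformative and yields the lowest possible equilibrium surplus, $\Pi^\emptyset$. These endpoints disturb none of the claims, so let $s_L<1/2<s_H$. Since $\int_0^2q=1$, the two steps meet at
\[
\tau=\frac{2s_H-1}{s_H-s_L},
\]
which is increasing in both $s_L$ and $s_H$.

\medskip\noindent\textbf{Step 1:} Good news.
If $\ts>\tau$, surplus is $0$ and cannot fall. If $\ts\le\tau$, raising $s_H$ leaves $q$ unchanged on $(0,\ts)$, so part 1 of Proposition \ref{prop:compare} applies.

\medskip\noindent\textbf{Step 2:} $\kappa$ is increasing on $[0,\tau]$ and decreasing on $[\tau,2]$.
On the lower step, $x$ and $y$ are proportional to $t$. On the upper step, $1-x$ and $1-y$ are proportional to $2-t$. Hence
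\[
\frac{d}{dt}\log\frac{G(y)}{G(x)}=
\begin{cases}
\bigl(e(y)-e(x)\bigr)/t, & 0<t<\tau,\\
\bigl(f(y)-f(x)\bigr)/(2-t), & \tau<t<2,
\end{cases}
\]
where, with a dot denoting the derivative,
\[
e(r):=\frac{r\dot G(r)}{G(r)}=\frac{\sum_{k<n}kr^k}{\sum_{k<n}r^k},
\qquad
f(r):=\frac{(1-r)\dot G(r)}{G(r)}=1-\frac{nr^{n-1}}{G(r)}.
\]
The function $e$ is increasing, because $r\dot e(r)$ is the variance of $k$ under weights proportional to $r^k$. The function $f$ is decreasing, because $G(r)/r^{n-1}$ is. Since $x\le y$, the claim follows.

\medskip\noindent\textbf{Step 3:} Equilibrium$^\star$ surplus.
By Step 2 and Proposition \ref{prop:eq}, $\hat t\ge\tau$ if $s_L\le\kappa(\tau)$, and $\hat t=0$ otherwise. By \eqref{eq:order}, $\check t\ge\tau$ if $s_L<\kappa(0)$, and $\check t=0$ otherwise. Part 2 of Proposition \ref{prop:surplus} gives
\begin{equation}\label{eq:surplusbinary}
\Pi(\ts)=
\begin{cases}
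\max\{0,\Pi(\tau)\}, & \ts\ge\tau,\\
\Pi^\emptyset, & \ts=0.
\end{cases}
\end{equation}
Indeed, $\ts=\tau$ implies $\Pi(\tau)\ge0$; $\ts>\tau$ implies $\Pi(\tau)\le\Pi(\ts)=0$; and $\ts=0$ implies $\Pi^\emptyset\le\Pi(0)=a-b\le\Pi^\emptyset$.

\medskip\noindent\textbf{Step 4:} Bad news.
Fix $s_H$, and mark with a circle the objects belonging to the experiment with labels $0$ and $s_H$. Its staircase agrees with $q$ on $(\tau,2)$. By \eqref{eq:xy}, the functions $\Pi,\kappa,\mu$ agree with $\Pi^\circ,\kappa^\circ,\mu^\circ$ at $\tau$.

As $s_L$ rises, $\tau$ moves right along the top step of $q^\circ$, so $\kappa^\circ(\tau)$ falls by Step 2. Meanwhile $\kappa(0)=b/(a+b)$ is constant. For either selection, the values of $s_L$ with $\ts\ge\tau$ therefore form an interval starting at $0$. On this interval surplus is $\max\{0,\Pi^\circ(\tau)\}$, which is quasiconcave in $s_L$ by Proposition \ref{prop:surplus}. Beyond it, surplus takes its lowest possible value, $\Pi^\emptyset$. So surplus is quasiconcave in $s_L$.

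Finally, let $n\ge2$ and $s_H<1$. As $s_L\to0$, we have $x(\tau)/y(\tau)=s_L/(1-s_L)\to0$, so $\mu^\circ(\tau)\to1$. Choose $0<\bar s<\min\{\kappa(0),1/2\}$ whose associated point $\bar\tau$ satisfies $s_H\le\mu^\circ(\bar\tau)$. By Proposition \ref{prop:surplus}, $\Pi^\circ$ is increasing on $[0,\bar\tau]$. For $s_L\le\bar s$, surplus equals $\max\{0,\Pi^\circ(\tau)\}$, and so it is increasing in $s_L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
The spread changes the staircase only on the step $(t_{j-1},t_j]$, where $q'$ equals first $s^-$ and then $s^+$.

For a negative override, $\ts\le t_{j-1}$. So $q'=q$ on $(0,\ts)$, and part 1 of Proposition \ref{prop:compare} applies.

For a positive override, $\ts\ge t_j$, so $q'=q$ on $(\ts,2)$. Suppose adverse selection is not irrelevant for $s^+$. If $\ts=t_j$, then $q'(\ts-)=s^+<\mu(\ts)$. If $\ts>t_j$, then $q'(\ts-)=q(\ts-)\le\kappa(\ts)\le\mu(\ts)$. In both cases part 2 of Proposition \ref{prop:compare} applies.
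\end{proof}

\end{document}
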